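# A short proof of the index theorem for small bundle gerbes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathai and Melrose proved that the semiclassical index map of a small bundle gerbe is the push-forward in twisted K-theory. We give a short proof with no multiplicativity step. The ambient Euclidean space is never quantized. It only parametrizes harmonic oscillators placed in the fibres. At $\varepsilon=1$ this family gives the push-forward, and at $\varepsilon=0$ it gives the symbol times the Bott class.

## 1. Introduction

Let $\phi:F\to M$ be a smooth bundle of closed $d$-manifolds $F_m$ over a compact manifold. A *small bundle gerbe* is a complex line bundle $J$ on $F^{[2]}=F\times_MF$ with smooth associative isomorphisms $J_{(x,y)}\otimes J_{(y,y')}\to J_{(x,y')}$. Sections of $J$ compose as integral kernels, and their completion is an Azumaya bundle $\mathcal A$ over $M$. The following is the main result of [MM], Theorem 1 there. Both maps are defined in §2.

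**Theorem.** *For every small bundle gerbe, and in both even and odd degree, the semiclassical index equals the topological push-forward:*
$$\operatorname{ind}_J=\phi_!\;:\;K^*(T^*_{\rm fib}F)\longrightarrow K^*(M;\mathcal A).$$

The equality includes torsion, and there is no hypothesis on the Dixmier–Douady class or on orientations. For trivial $J$ it is the semiclassical form of the Atiyah–Singer families theorem, which we do not assume.

### Earlier proofs

Mathai, Melrose and Singer treated torsion classes [MMS1] and decomposable classes [MMS2]. The proof in [MM] follows Atiyah and Singer [AS]: it moves the index problem to a tubular neighbourhood and then to $M\times\mathbb R^N$. The hard step is multiplicativity, the formula for the index of an iterated fibration. That proof needs four extensions of the semiclassical calculus: to operator values, to fibres with corners, to two semiclassical parameters, and to twisted coefficients. The last is needed because $J$ does not extend to the ambient bundle.

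Carrillo Rouse and Wang [CW] proved a more general twisted theorem, for foliations, using deformation groupoids. They deduce it from the compatibility of a groupoid index with the Bott map, with open inclusions, and with the twisted Thom isomorphism. Untwisted proofs on the Atiyah–Singer plan that use deformations are in [Hi1] and [DLN].

The shortest untwisted argument I know is that of Connes [Co, §II.5]; see [Hi2] for a variant. It uses a free proper action of the tangent groupoid, a Morita equivalence with the orbit space, and the Connes–Thom isomorphism for crossed products. The resulting map at $\varepsilon=0$ must then be identified with the Thom map of the normal bundle. For Dirac operators, Ebert [Eb] gives a proof based on the theorem of Galatius and Randal-Williams on spaces of manifolds.

### What is new

The contribution is the proof. It replaces the machinery above by **one explicit $*$-homomorphism** (Lemma 3) and **one explicit isotopy** (Lemma 4).

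- There is no multiplicativity theorem, second semiclassical parameter, or calculus on the ambient space.
- There are no groupoid equivalences, crossed products, Kasparov products or cobordism arguments.
- The only index computed is that of the harmonic oscillator.
- Once the two maps are defined, the only property of $J$ needed is its triviality near the diagonal.

From [MM] we take only definitions. Besides elementary analysis and differential topology, we use the basic K-theory listed in §2.1 and Mehler's formula, stated in §3. Section 2 sets up the statement, and §§3–5 are the whole proof.

The ingredients have classical sources. The algebra $\mathcal E$ below is a twisted form of Connes's tangent groupoid algebra. Quantizing the Bott class by the oscillator is well known [ENN, HKT]. Localizing at a moving point occurs in Kasparov's Poincaré duality [Ka] and in the scanning used in [Eb]. The last step of Lemma 4 is a form of Atiyah's rotation trick [At2].

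## 2. The two maps

### 2.1. K-theory

Write $K^*(X)=K_*(C_0(X))$. We use homotopy invariance, stability, Bott periodicity, the six-term exact sequence, and the natural associative product $\times:K_*(R)\times K_0(R')\to K_*(R\otimes R')$; see [HR, Ch. 4]. An open embedding $\Gamma$ induces extension by zero, written $\Gamma_!$, on functions and on K-theory.

Let $B$ be an odd self-adjoint operator on a Hilbert space with grading $\gamma$. Put
$$p_-=\tfrac12(1-\gamma),\qquad p(B)=p_-+(\gamma+B)(1+B^2)^{-1}.\tag{1}$$
Then $p(B)$ is the projection onto the graph of the restriction of $B$ to the even subspace.

For a Hermitian bundle $E\to F$ and $z\in E$, let $c(z)=z\wedge{}+(z\wedge{})^*$ act on $\Lambda E$. Then $c(z)^2=|z|^2$. The *Thom class* is the class of the Koszul complex,
$$\lambda_E=[p(c)]-[p_-]\in K^0(E).$$
The same formula over a point defines the Bott class $\beta\in K^0(\mathbb C^N)$.

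For classes $a,a'$ on vector bundles $V,V'$ over $F$, let $a\cdot a'$ be the restriction of $a\times a'$ to $V\oplus V'$. The Koszul complex of a sum is the tensor product of the Koszul complexes, so $\lambda_{E\oplus E'}=\lambda_E\cdot\lambda_{E'}$ [At1, §2.6].

### 2.2. The Azumaya bundle

Fix an embedding $j:F\to\mathbb R^N$ and give the fibres the induced metrics. Their volume densities trivialize the density factors in [MM].

The product on $J$ gives $J_{(x,x)}=\mathbb C$ and $J_{(y,x)}=J_{(x,y)}^*$. Fix a Hermitian metric on $J$ with $|ss'|=|s||s'|$. Such metrics exist locally over $M$, since a local section $\tau$ of $\phi$ gives $J=L\boxtimes L^*$ with $L=J_{(\cdot,\tau)}$. Their geometric mean, weighted by a partition of unity on $M$, is a global one. Write $s^*$ for the metric dual of $s$, so that $ss^*=|s|^2$.

For $x\in F_m$, sections of $J$ over $F_m\times F_m$ act as integral operators on
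$$H_x=L^2\big(F_m;J_{(\cdot,x)}\big).$$
Right multiplication by a unit vector of $J_{(x,x')}$ intertwines the actions on $H_x$ and $H_{x'}$. The completion in operator norm is $\mathcal A_m$. Thus
$$\phi^*\mathcal A=\mathcal K(H),\tag{2}$$
which is the simplicial trivialization used in [MM].

Let $A=C(M;\mathcal A)$, the completion of $C^\infty(F^{[2]};J)$. By definition $K^*(M;\mathcal A)=K_*(A)$. Other choices of metrics give equivalent norms and hence the same groups.

### 2.3. The push-forward

Let $T\subset F\times\mathbb R^N$ be the vertical tangent bundle and $\nu=T^\perp$. Put $X=T^*_{\rm fib}F$, identified with $T$ by the metric. Write $\lambda_T,\lambda_\nu$ for the Thom classes of the complexifications $T_{\mathbb C},\nu_{\mathbb C}$.

Fix $r>0$ smaller than the injectivity radii of all the fibres and their tubular radii in $\mathbb R^N$. The map $\rho(u)=u/\sqrt{1+|u|^2/r^2}$ is a diffeomorphism from any Euclidean space onto its open $r$-ball, with derivative the identity at $0$. Put $Y=X\oplus\nu_{\mathbb C}$. Since $T_x\oplus\nu_x=\mathbb R^N$, the map
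$$\iota:Y\to M\times\mathbb C^N,\qquad \iota(x;\xi,n+i\eta)=\big(\phi(x),\ j(x)+\rho(n)+i(\xi+\eta)\big)$$
is an open embedding.

Up to isotopy, this is the Atiyah–Singer tubular neighbourhood of $X$ in $M\times T\mathbb R^N$. Indeed, both identify the vertical tangent bundle of the tube around $F$ with the pull-back of $T\oplus\nu$, and two such identifications that agree along $F$ are homotopic.

The push-forward $\phi_!$ is the usual composite (compare [MMS2, Introduction])
$$K^*(X)\xrightarrow{\ \cdot\lambda_\nu\ }K^*(Y)\cong K^*(Y;\mathcal A)\xrightarrow{\ \iota_!\ }K^*(M\times\mathbb C^N;\mathcal A)\xrightarrow{(\times\beta)^{-1}}K^*(M;\mathcal A).$$
The unlabelled map is the Morita isomorphism given by (2). It is induced by $f\mapsto fP$, where $P$ is the rank-one projection onto any continuous unit section of $H$. We choose such a section in §4. Define
$$\kappa:C_0(Y)\to A\otimes C_0(\mathbb C^N),\qquad \kappa(f)=\iota_!(fP).$$
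Then $\phi_!$ is characterized by
$$\phi_!(a)\times\beta=\kappa_*(a\cdot\lambda_\nu).\tag{3}$$

### 2.4. The semiclassical index

By a *chart* we mean local fibre coordinates $y$ together with a smooth frame $s(y)\in J_{(y,\tau(m))}$, where $\tau$ is a local section of $\phi$. We normalize the frame by $|s(y)|^2\,d\mathrm{vol}=dy$, so that $f\mapsto fs$ is an isometry from $L^2(dy)$ into $H_{\tau(m)}$. Smooth dependence on $m$ is understood.

Let $\Psi$ be the space of twisted semiclassical smoothing operators of [MM]. Its elements are the smooth families $S=(S_\varepsilon)_{0<\varepsilon\le1}$ of sections of $J$ that are $O(\varepsilon^\infty)$, with all derivatives, away from the diagonal, and that in charts have the form
$$S_\varepsilon(y,y')=\varepsilon^{-d}\,k\Big(\varepsilon,y,\frac{y-y'}{\varepsilon}\Big)\,s(y)s(y')^*.\tag{4}$$
Here $k(\varepsilon,y,u)$ is smooth up to $\varepsilon=0$ and Schwartz in $u$. The symbol at the covector $w\cdot dy$ is
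$$\sigma S(y,w)=\int e^{-iw\cdot u}\,k(0,y,u)\,du.\tag{5}$$

We record the elementary formulas for kernels supported in a chart. A change of $\tau$ multiplies $s$ on the right by a unit vector and does not affect (4). Under a change $y=\chi(\tilde y)$, $s=\alpha\tilde s$, we have $|\alpha|^2=|\det D\chi|$, and $k$ becomes
$$\alpha(\tilde y)\,\overline{\alpha(\tilde y-\varepsilon u)}\ k\Big(\varepsilon,\ \chi(\tilde y),\ \int_0^1D\chi(\tilde y-t\varepsilon u)\,u\,dt\Big).\tag{6}$$
Setting $\varepsilon=0$ shows that $\sigma S$ is a well-defined function on $X$. Products and adjoints correspond to
$$\int k(\varepsilon,y,u')\,k'(\varepsilon,y-\varepsilon u',u-u')\,du'\qquad\text{and}\qquad\overline{k(\varepsilon,y-\varepsilon u,-u)}.\tag{7}$$
Schur's test and (5) give
$$\|S_\varepsilon\|,\ \|\sigma S\|_\infty\ \le\ C_d\,\sup\,(1+|u|)^{d+1}|k|.\tag{8}$$

Modulo the ideal of families that are $O(\varepsilon^\infty)$ everywhere, each $S$ is a finite sum of families supported in arbitrarily small charts. So (7) and (8) show that $\Psi$ is a $*$-algebra of bounded families in $A$ and that $\sigma$ is a $*$-homomorphism. By Fourier inversion its image consists of all fibrewise Schwartz functions on $X$. If $\sigma S=0$, then $k$ is divisible by $\varepsilon$, so $\|S_\varepsilon\|=O(\varepsilon)$.

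Let $\mathcal E$ be the completion of $\Psi$ in the C\*-norm $\max(\|\sigma S\|_\infty,\ \sup_\varepsilon\|S_\varepsilon\|)$. It has homomorphisms $\sigma:\mathcal E\to C_0(X)$ and $\operatorname{ev}:\mathcal E\to A$, where $\operatorname{ev}S=S_1$. We keep these names after tensoring with $C_0(\mathbb C^N)$.

**Lemma 1.** *The map $\sigma$ induces an isomorphism on K-theory, both on $\mathcal E$ and on $\mathcal E\otimes C_0(\mathbb C^N)$.*

*Proof.* The image of $\sigma$ is dense, so $\sigma$ is onto. The closure of the families that vanish for small $\varepsilon$ is the ideal $\mathcal C=C_0((0,1],A)$, which lies in $\ker\sigma$.

To prove equality we use Hörmander's square root trick. Let $S\in\Psi$ and $R>\|\sigma S\|_\infty$. Choose a self-adjoint $S'\in R+\Psi$ with symbol $(R^2-|\sigma S|^2)^{1/2}$. Then $S^*S+S'^2-R^2\in\Psi$ has zero symbol, so it lies in $\mathcal C$. Hence $S$ has norm at most $R$ in $\mathcal E/\mathcal C$. It follows that $\mathcal E/\mathcal C\to C_0(X)$ is isometric, so $\ker\sigma=\mathcal C$.

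Both $\mathcal C$ and $\mathcal C\otimes C_0(\mathbb C^N)$ are contractible, and the six-term sequence gives the result. ∎

Mathai and Melrose define $\operatorname{ind}_J$ by lifting an invertible or idempotent symbol to an invertible or idempotent matrix over $\mathbb C+\Psi$ and setting $\varepsilon=1$. Any such lift defines a class in $K_*(\mathcal E)$. Their map is therefore
$$\operatorname{ind}_J=\operatorname{ev}_*\circ\,\sigma_*^{-1}.\tag{9}$$

## 3. The oscillator on the tangent spaces

A function $k\in C_c^\infty([0,1]\times(T\oplus T))$ defines operators $S_{x,\varepsilon}$ on the spaces $L^2(T_x)$, with kernels
$$\varepsilon^{-d}\,k\big(\varepsilon,x;v,(v-v')/\varepsilon\big).$$
We regard the symbol (5) as a function of $v+iw\in T_{\mathbb C}$. By (7) these families form a $*$-algebra $\mathcal W_c$. Let $\mathcal W$ be its completion in the norm $\max(\|\sigma S\|_\infty,\ \sup_{x,\varepsilon}\|S_{x,\varepsilon}\|)$. By (8), every smooth $k$ that is Schwartz in $(v,u)$ defines an element of $\mathcal W$.

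The symbol and evaluation at $\varepsilon=1$ are homomorphisms
$$\sigma:\mathcal W\to C_0(T_{\mathbb C}),\qquad \operatorname{ev}:\mathcal W\to\mathcal W_1,$$
where $\mathcal W_1$ is the algebra of continuous families of compact operators on the spaces $L^2(T_x)$. Let $G\in\mathcal W_1$ be the projection onto the Gaussian $g(v)=\pi^{-d/4}e^{-|v|^2/2}$.

**Lemma 2.** *There is a class $\theta\in K_0(\mathcal W)$ such that*
$$\sigma_*\theta=\lambda_T,\qquad \operatorname{ev}_*\theta=[G].$$

*Proof.* On $L^2(T_x)\otimes\Lambda T_{x,\mathbb C}$ put $Q_\varepsilon=(v+\varepsilon\nabla)\wedge{}$ and $B_\varepsilon=Q_\varepsilon+Q_\varepsilon^*$. The commutation relations give
$$B_\varepsilon^2=-\varepsilon^2\nabla^2+|v|^2+\varepsilon(2\deg-d),$$
where $\deg$ is the exterior degree. Hermite functions diagonalize this operator, with eigenvalues in $\{0,2\varepsilon,4\varepsilon,\dots\}$. The eigenspaces are finite-dimensional and preserved by $B_\varepsilon$, so $B_\varepsilon$ is essentially self-adjoint. The kernel of $B_1$ is spanned by $g$, in degree $0$.

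Mehler's formula [BGV, §4.2] says that $\exp(-t(-\partial_y^2+y^2))$ has kernel
$$(2\pi\sinh2t)^{-1/2}\exp\Big(-\frac{\tanh t}{4}(y+y')^2-\frac{\coth t}{4}(y-y')^2\Big).$$
Put $t=\varepsilon$ and $v=\sqrt\varepsilon\,y$. We find that $e^{-B_\varepsilon^2}$ is given by
$$k=\Big(\frac{\varepsilon}{2\pi\sinh2\varepsilon}\Big)^{d/2}\exp\Big(-\frac{\tanh\varepsilon}{\varepsilon}\Big|v-\frac{\varepsilon u}{2}\Big|^2-\frac{\varepsilon\coth\varepsilon}{4}|u|^2+\varepsilon(d-2\deg)\Big).$$
This is smooth up to $\varepsilon=0$ and Schwartz in $(v,u)$. At $\varepsilon=0$ it equals $(4\pi)^{-d/2}e^{-|v|^2-|u|^2/4}$, so its symbol is $e^{-|v|^2-|w|^2}=e^{-c^2}$, where $c=c(v+iw)$.

Composing on the left with $\varepsilon\partial_{v_l}$ replaces $k$ by $(\varepsilon\partial_{v_l}+\partial_{u_l})k$, which multiplies the symbol by $iw_l$. Thus $B_\varepsilon e^{-B_\varepsilon^2}$ is also given by a Schwartz $k$, and its symbol is $ce^{-c^2}$.

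Since $\Lambda T_{\mathbb C}\subset F\times\Lambda\mathbb C^N$, we may regard these operators as $2^N\times2^N$ matrices. The $*$-homomorphism $f\mapsto\big(f(c),(f(B_\varepsilon))_{x,\varepsilon}\big)$ sends the generators $e^{-t^2}$ and $te^{-t^2}$ of $C_0(\mathbb R)$ to matrices over $\mathcal W$. It therefore does so for every $f\in C_0(\mathbb R)$.

By (1), $p(B)-p_-$ is then a matrix over $\mathcal W$, while $p_-$ is a matrix over $C(F)$. The split extension $\mathcal W+C(F)\to C(F)$ gives a class
$$\theta=[p(B)]-[p_-]\in K_0(\mathcal W),$$
and $\sigma_*\theta=[p(c)]-[p_-]=\lambda_T$.

Finally, $p(tB_1)$, for $t\ge1$, is a norm-continuous path of projections that differ from $p_-$ by matrices over $\mathcal W_1$. The nonzero eigenvalues of $B_1$ have modulus at least $\sqrt2$, so the path converges in norm to $p_-+G$ as $t\to\infty$. Hence $\operatorname{ev}_*\theta=[G]$. ∎

## 4. Placing the oscillators in the fibres

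Using the exponential maps of the fibres, define open embeddings
$$e_x:T_x\to F_{\phi(x)},\qquad e_x(v)=\exp_x\rho(v).$$
They satisfy $e_x(0)=x$ and $De_x(0)=1$.

The lines $J_{(e_x(v),x)}$ form a bundle over the total space of $T$. It is trivial on the zero section, and hence trivial. Choose a smooth frame $s_x(v)$, scaled so that $|s_x|^2\,e_x^*d\mathrm{vol}=dv$. We obtain isometries
$$I_x:L^2(T_x)\to H_x,\qquad (I_xf)(e_x(v))=f(v)\,s_x(v),$$
with $I_xf=0$ off the image of $e_x$. The vectors $I_xg$ form a continuous unit section of $H$. In the definition of $\kappa$ we take the corresponding projection $P_x=I_xG_xI_x^*$.

Put $Z=Y\oplus T_{\mathbb C}$ and define $\Gamma:Z\to X\times\mathbb C^N$ by
$$\Gamma(x;\xi,n+i\eta,v+iw)=\Big(e_x(v),\ De_x(v)^{-\top}w\ ;\ \ j(x)+\rho(n)+i(\xi+\eta)\Big).$$
Here $-\top$ denotes the inverse transpose. The map $\Gamma$ is an open embedding. It is the composite of the open embedding $Z\to X\times_MY$ given by the cotangent lifts of the $e_x$, and the open embedding $X\times_MY\to X\times\mathbb C^N$ given by $\iota$.

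**Lemma 3.** *There is a homomorphism of C\*-algebras $\mu:C_0(Y)\otimes\mathcal W\to\mathcal E\otimes C_0(\mathbb C^N)$ such that, for every K-theory class $b$ on $Y$ of either degree,*
$$\sigma_*\mu_*(b\times\theta)=\Gamma_!(b\cdot\lambda_T),\qquad \operatorname{ev}_*\mu_*(b\times\theta)=\kappa_*b.$$

*Proof.* Let $f\in C_c^\infty(Y)$, and let $S\in\mathcal W_c$ be given by $k$. For $(m,z)\in M\times\mathbb C^N$ define an element of $\mathcal A_m$, using (2), by
$$\mu(f\otimes S)_\varepsilon(m,z)=\begin{cases}f(q)\,I_xS_{x,\varepsilon}I_x^*&\text{if }(m,z)=\iota(q),\ q\in Y_x,\\ 0&\text{if }(m,z)\notin\iota(Y).\end{cases}\tag{10}$$

On $\iota(Y)$ the point $x$ is a smooth function of $(m,z)$. Hence $(v,s_x)$ is a chart in the sense of §2.4, with $\tau(m)=x(m,z)$, and it depends smoothly on $z$. In this chart (10) has the form (4), with the function $f(q)\,k(\varepsilon,x;v,u)$. That function is smooth and compactly supported in all its variables.

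By (6), in a chart independent of $z$ the corresponding function is again smooth in all variables, including $z$, with locally uniformly bounded support in $u$. So (10) lies in $\Psi$ for each $z$, and by (8) it is norm-continuous in $z$. It vanishes for $z$ outside a compact set. Computing its symbol in the chart $(v,s_x)$ gives
$$\sigma\mu(f\otimes S)=\Gamma_!(f\cdot\sigma S).\tag{11}$$

Since $I_x^*I_x=1$, the map $\mu$ is a $*$-homomorphism on the algebraic tensor product. By (10) and (11) it is contractive for the norm of $C_0(Y,\mathcal W)=C_0(Y)\otimes\mathcal W$, so it extends to that algebra.

Formula (10) at $\varepsilon=1$ likewise defines $\mu_1:C_0(Y)\otimes\mathcal W_1\to A\otimes C_0(\mathbb C^N)$, and
$$\operatorname{ev}\circ\mu=\mu_1\circ(1\otimes\operatorname{ev}),\qquad \mu_1(f\otimes G)=\kappa(f).\tag{12}$$
By naturality of the product, (11) and $\sigma_*\theta=\lambda_T$ give the first assertion. Similarly, (12) and $\operatorname{ev}_*\theta=[G]$ give the second. ∎

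## 5. An isotopy, and the proof of the theorem

Since $\nu_{\mathbb C}\oplus T_{\mathbb C}=F\times\mathbb C^N$, we have
$$Z=X\oplus\nu_{\mathbb C}\oplus T_{\mathbb C}=X\times\mathbb C^N.$$
So $\Gamma$ embeds the total space of the vector bundle $Z\to F$ in itself.

**Lemma 4.** *The map $\Gamma$ is isotopic to the identity through open embeddings. Hence $\Gamma_!$ is the identity on the K-theory of $Z$.*

*Proof.* First compose $\Gamma$ with the diffeomorphisms
$$(y,\zeta;z)\mapsto(y,\zeta;\,z-tj(y)),\qquad 0\le t\le1,$$
of $X\times\mathbb C^N$, where $\zeta$ is a covector at $y\in F$. At $t=1$ we obtain an open embedding $\Gamma'$ that fixes the zero section of $Z$.

Next rescale the fibres of $Z$. For $0<t\le1$ the open embedding $\Gamma'_t=t^{-1}\Gamma'(t\,\cdot)$ sends $(x;\xi,n+i\eta,v+iw)$ to
$$\Big(e_x(tv),\ De_x(tv)^{-\top}w\ ;\ \ \frac{j(x)-j(e_x(tv))+\rho(tn)}{t}+i(\xi+\eta)\Big).$$
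The numerator is smooth and vanishes at $t=0$. So the family extends smoothly to $t=0$, where its value is $(x,w;\ n-v+i(\xi+\eta))$.

Thus $\Gamma'_0$ is the vector bundle automorphism that is the identity on $\nu_{\mathbb C}$ and acts on $X\oplus T_{\mathbb C}=T\otimes\mathbb R^3$ by
$$(\xi,v,w)\longmapsto(w,-v,\xi).$$
This constant $3\times3$ matrix lies in $SO(3)$. A path in $SO(3)$ joins it to the identity, which completes the isotopy.

By the inverse function theorem, a smooth family of open embeddings defines an open embedding of $[0,1]\times Z$ in itself. Extension by zero along it gives a homotopy of $*$-homomorphisms $C_0(Z)\to C_0(Z)$. This proves the last assertion. ∎

**Proof of the Theorem.** Let $a\in K^*(X)$. Put $\tilde a=\sigma_*^{-1}a\in K_*(\mathcal E)$ and $b=a\cdot\lambda_\nu\in K^*(Y)$. By Lemmas 3 and 4,
$$\sigma_*\mu_*(b\times\theta)=a\cdot\lambda_\nu\cdot\lambda_T=a\times\beta=\sigma_*(\tilde a\times\beta).$$
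Lemma 1 then gives $\tilde a\times\beta=\mu_*(b\times\theta)$. Apply $\operatorname{ev}_*$ and use (9), Lemma 3 and (3):
$$\operatorname{ind}_J(a)\times\beta=\kappa_*(a\cdot\lambda_\nu)=\phi_!(a)\times\beta.$$
By Bott periodicity, $\operatorname{ind}_J(a)=\phi_!(a)$. ∎

**Remark (coefficients).** Let $\mathcal D$ be any Azumaya bundle on $M$. The maps $\sigma,\operatorname{ev},\kappa,\mu,\mu_1$ and the homotopy of Lemma 4 are $C(M)$-linear, where $C(M)$ acts on the domains of $\mu$ and $\mu_1$ through $C_0(Y)$. Tensor them over $C(M)$ with $C(M;\mathcal D)$. Locally on $M$ this is tensoring with the compact operators, so $\sigma$ remains onto and its kernel remains a cone. With the same class $\theta$, the proof above gives
$$\operatorname{ind}_J=\phi_!:K^*(X;\mathcal D)\to K^*(M;\mathcal A\otimes\mathcal D).$$
For trivial $J$ this is the range-twisted index theorem of [MM].
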